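# Arborescences, Common Bases, and Popular Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We are given a family of feasible solutions, such as the arborescences of a digraph or the common bases of a partition matroid and an arbitrary matroid. Each solution assigns one element to each voter. Voters have weights, and they have weak rankings over their elements. A popular solution may fail to exist, so we ask for a small *popular set*: a set of solutions that does not lose an election against any single solution, where each voter judges the set by its best member. No constant bound on the size of such a set was known for common bases. The constant bounds in voting theory assume strict rankings of the candidates, whereas here a voter is indifferent among all solutions that give her the same element.

We show that five solutions suffice for every family of feasible solutions. This follows from a transfer theorem: ties do not change the worst-case guarantee of a set of any given size. We also give a deterministic polynomial-time algorithm that finds a popular set of at most six solutions whenever linear functions can be optimized over the family. The algorithm solves one linear program and rounds its solution. It applies to common bases with arbitrary voter weights, and also to families for which deciding the existence of a popular solution is NP-hard.

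## 1 Introduction

Let $V$ be a finite set of voters and let $E=\bigcup_{v\in V}\delta(v)$ be a partition of a finite set of elements. Let $\mathcal B\subseteq 2^E$ be a nonempty family of *solutions*, where each $B\in\mathcal B$ contains exactly one element $B(v)$ of each $\delta(v)$. Voter $v$ has a positive integer weight $w_v$ and a weak ranking $\succeq_v$ over $\delta(v)$, that is, a ranking in which ties are allowed. We call these data an *instance*, and we write $W=\sum_v w_v$.

Our main example is the model of Kavitha, Makino, Schlotter, and Yokoi [17]. There $\mathcal B$ consists of the common bases of the partition matroid on $E$ and an arbitrary matroid of rank $|V|$. Arborescences and assignments are special cases.

For a nonempty set $\mathcal S\subseteq\mathcal B$, let $\mathcal S(v)$ be a most preferred element of $\{B(v):B\in\mathcal S\}$. For a solution $N$, let $\phi(\mathcal S,N)$ be the total weight of voters with $\mathcal S(v)\succ_v N(v)$, and let $\phi(N,\mathcal S)$ be the total weight of voters with $N(v)\succ_v\mathcal S(v)$. Indifferent voters abstain.

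**Definition 1.1** ([4, 18]). A set $\mathcal S$ is *popular* if $\phi(\mathcal S,N)\ge\phi(N,\mathcal S)$ for every $N\in\mathcal B$.

A popular set of size one is a popular solution. It is shown in [17] that, for unit weights, the existence of a popular common base can be decided in polynomial time. However, the answer can be negative even in very small instances.

Suppose three voters of equal weight must be assigned the objects $a,b,c$, and all of them rank $a\succ b\succ c$. The assignment $(a,b,c)$ loses to $(c,a,b)$ by two votes to one. By symmetry, no assignment is popular. On the other hand, these two assignments together form a popular set. The three voters value this set as $a,a,b$, respectively. Only the third voter can do better, and she does so only by taking $a$, which makes both other voters worse off.

**The popular set problem.** How many solutions are needed to guarantee popularity, and can they be found efficiently? Kavitha, Matuschke, and Schmidt-Kraepelin [18] showed that two suffice for arborescences, and for matchings under a matroid constraint when voters may stay unmatched. They left open which of their results extend to the common base model of [17]. We show that a constant number suffices in that model as well.

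**Theorem 1.1.** *Every common base instance with weak rankings and arbitrary voter weights has a popular set of at most five common bases. A popular set of at most six common bases can be found in polynomial time.*

As usual, the matroid is given by an independence oracle. Both parts of Theorem 1.1 are special cases of results that do not involve matroids.

**Arbitrary families of solutions.** An *optimization oracle* for $\mathcal B$ takes a vector $c\in\mathbb Q^E$ and returns a solution $B$ that maximizes $\sum_{e\in B}c_e$.

**Theorem 1.2.** *Given an instance and an optimization oracle for $\mathcal B$, a popular set of at most six solutions can be found by a deterministic algorithm. Its running time and its number of oracle calls are polynomial in $|E|$ and $\log W$.*

For common bases, the oracle is weighted matroid intersection [8]. Two-sided preferences also fit the model, since we can give each endpoint of an edge its own copy of that edge. Thus Theorem 1.2 applies, with weights and ties, to the following families, among others.

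1. The matchings, the maximum matchings, or the perfect matchings of a general graph.
2. The stable matchings of a marriage instance, even if the voters' rankings differ from those that define stability.
3. The maximum-utility members of any of these families, for a given linear utility function.

By contrast, deciding if a popular matching exists is NP-hard in general graphs [7, 11], and also in bipartite graphs with two-sided preferences and ties [2].

**Ties do not matter.** A *strict election* has a finite set of candidates and unweighted voters, each of whom ranks all candidates without ties. A set of candidates is *$\alpha$-undominated* if no candidate is preferred to all of its members by more than an $\alpha$ fraction of the voters.

**Theorem 1.3.** *For every positive integer $k$ and every $\alpha\in(0,1)$, the following are equivalent.*

1. *Every strict election has an $\alpha$-undominated set of at most $k$ candidates.*
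2. *Every instance has a set $\mathcal S$ of at most $k$ solutions such that $(1-\alpha)\,\phi(N,\mathcal S)\le\alpha\,\phi(\mathcal S,N)$ for all $N\in\mathcal B$.*

Song, Nguyen, and Lin [20, Theorem 1] proved that, for every $k$ and every $\beta\in[0,1]$, every strict election has a $(\beta+(1-\beta)^k)$-undominated set of at most $k$ candidates. Taking $k=5$ and $\beta=1/3$ gives $\alpha=113/243$. Hence we obtain the following.

**Corollary 1.1.** *Every instance has a set $\mathcal S$ of at most five solutions such that $\phi(N,\mathcal S)\le\frac{113}{130}\,\phi(\mathcal S,N)$ for all $N\in\mathcal B$. In particular, $\mathcal S$ is popular.*

Corollary 1.1 needs no oracle, so it also covers hypergraph matchings and coalition formation. Together with Theorem 1.2, it proves Theorem 1.1.

**Limits of these results.** Weak rankings cannot be replaced by partial orders. With partial orders, the smallest popular set of matchings can have size $\Theta(\sqrt{|V|})$, and under a matroid constraint it can have size $\Theta(|V|)$ [18].

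We do not determine the optimal constant. By Theorem 1.3, finding it for arbitrary families is the same problem as finding it for strict elections. For common bases, the best lower bound we know is two.

### 1.1 Background

Popularity goes back to Gärdenfors [9]. Polynomial-time algorithms that decide the existence of a popular solution are known for one-sided matchings [1], branchings [15], assignments [16], and common bases [17]. See [5] for maximum-utility solutions and [12] for weighted voters under a matroid constraint.

One response to non-existence is randomization. Kavitha, Mestre, and Nasre [19] used the minimax theorem to show that popular lotteries over matchings always exist and can be computed by linear programming. Their argument extends to common bases [17]. A popular lottery gives its guarantee only in expectation, and its support need not have constant size.

A deterministic response is to select several candidates. Elkind, Lang, and Saffidine [6] introduced Condorcet winning sets for strict elections and showed that two candidates do not always suffice. A constant upper bound is implicit in the work of Jiang, Munagala, and Wang [13]. Charikar, Lassota, Ramakrishnan, Vetta, and Wang [3] proved the bound six. Song, Nguyen, and Lin [20] improved it to five by a fixed-point argument; see also the exposition [14].

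As observed in [18], these results do not directly apply to elections among combinatorial solutions, because such elections have ties. Popular sets have therefore been studied one family at a time. Connor et al. [4] did so for house allocation, marriage, and roommates instances, and the authors of [18] did so for the families mentioned above. Their bounds of two and three are better than ours where they apply, but their proofs use the structure of those families.

### 1.2 An overview of our algorithm

There are two obstacles to using the results on strict elections. The first is that $\mathcal B$ may be exponentially large, so we cannot search through it.

The second is abstention. Suppose we break ties arbitrarily and find a set $\mathcal S$ that no challenger beats with 47% of the vote. When the ties are restored, the voters who supported $\mathcal S$ may all abstain, and then a single voter decides the election for the challenger. Thus the slack in the known bounds gives no protection.

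**Dual certificates.** We certify popularity by putting prices on elements. As in [3, 20], the price of an element depends on its rank with respect to a lottery over solutions. The ideas of using a convex function of the rank, applying the minimax theorem, and sampling from the resulting lottery are due to [3]. In our setting, a class of tied elements occupies a whole interval of ranks, and we price it by averaging a piecewise linear function at two points of that interval. This makes the search for the lottery a linear program with an efficient separation oracle.

**Rounding.** The main step is an inequality for a single voter (Lemma 3.1). It holds for every pattern of ties, and it is tight when the voter is indifferent among all her elements. This tightness allows us to obtain exact popularity, however many voters abstain.

**Removing ties.** To prove Theorem 1.3, we take many copies of an instance and break the ties in each copy by holding the election again in the next copy. In the limit, the share of a challenger among all voters is at least its worst-case share among those who do not abstain.

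**Organization of the paper.** Section 2 defines the prices and proves that a suitable lottery exists. Section 3 gives the algorithm and proves Theorem 1.2. Section 4 proves Theorem 1.3.

## 2 Dual Certificates

For $e,f\in\delta(v)$, let $\mathsf{vote}_v(e,f)$ be $1$ if $e\succ_v f$, let it be $-1$ if $f\succ_v e$, and let it be $0$ otherwise. Then
$$\phi(N,\mathcal S)-\phi(\mathcal S,N)=\sum_{v\in V}w_v\,\mathsf{vote}_v\big(N(v),\mathcal S(v)\big).$$

Given prices $p:E\to\mathbb R$, define the *surplus* against an element $f\in\delta(v)$ by
$$h_p(f)=\max_{e\in\delta(v)}\big(\mathsf{vote}_v(e,f)-p(e)\big).$$
This is the most that a challenger can gain from a voter who holds $f$, after paying for the element it gives her.

**Lemma 2.1.** *Let $\mathcal S\subseteq\mathcal B$ be nonempty. Suppose there are prices $p$ and a number $c$ such that*

1. *$\sum_v w_v\,p(N(v))\le c$ for every $N\in\mathcal B$, and*
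2. *$\sum_v w_v\,h_p(\mathcal S(v))\le -c$.*

*Then $\mathcal S$ is popular.*

*Proof.* For every $N$ and $v$, we have $\mathsf{vote}_v(N(v),\mathcal S(v))\le p(N(v))+h_p(\mathcal S(v))$. Multiplying by $w_v$ and summing over $v$ gives $\phi(N,\mathcal S)-\phi(\mathcal S,N)\le 0$. $\square$

We call such a pair $(p,c)$ a *dual certificate* for $\mathcal S$. Its first condition does not involve $\mathcal S$, and its second condition does not involve the challenger. So we can find the prices first and the set afterwards.

Let $P\subseteq\mathbb R^E$ be the convex hull of the incidence vectors of the solutions. For $x\in P$, the restriction of $x$ to each $\delta(v)$ is a probability distribution. For $e\in\delta(v)$, let
$$\ell_e(x)=\sum_{f\in\delta(v):\,f\prec_v e}x_f,\qquad u_e(x)=\sum_{f\in\delta(v):\,f\preceq_v e}x_f .$$
The interval $[\ell_e(x),u_e(x)]$ depends only on the indifference class of $e$, and its length is the total $x$-value of that class. Taken from the worst class of $v$ to the best, these intervals are consecutive and cover $[0,1]$. Some of them may have length zero.

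Define
$$g(t)=5\cdot\max\{t-\tfrac12,\,0\}.$$
This function is nonnegative, nondecreasing, convex, and 5-Lipschitz. It satisfies $\int_0^1 g(t)\,dt=5/8$. The prices induced by $x$ are
$$p_x(e)=\frac12\,g\!\left(\frac{3\ell_e(x)+u_e(x)}{4}\right)+\frac12\,g\!\left(\frac{\ell_e(x)+3u_e(x)}{4}\right).\tag{2.1}$$
Since $\ell_e$ and $u_e$ are linear, $p_x(e)$ is a convex, piecewise linear function of $x$.

**Lemma 2.2.** *For every $x\in P$ and $v\in V$, we have $\sum_{e\in\delta(v)}x_e\,p_x(e)\le 5/8$.*

*Proof.* Consider an indifference class of $v$ with interval $[\ell,u]$ and price $\pi$. It contributes $(u-\ell)\pi$ to the sum. The two points at which (2.1) evaluates $g$ are the midpoints of the two halves of $[\ell,u]$. A convex function's value at the midpoint of an interval is at most its average over that interval, so $(u-\ell)\pi\le\int_\ell^u g(t)\,dt$. Summing over all classes proves the lemma. $\square$

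Call a point $x\in P$ *balanced* if
$$\sum_{v\in V}w_v\,p_x(N(v))\le\tfrac58W\qquad\text{for every }N\in\mathcal B.$$
This is condition 1 of Lemma 2.1 with $p=p_x$ and $c=5W/8$.

**Lemma 2.3.** *A balanced point exists.*

*Proof.* For $x,z\in P$, let
$$F(x,z)=\sum_{v\in V}w_v\sum_{e\in\delta(v)}z_e\,p_x(e).$$
The function $F$ is continuous, convex in $x$, and linear in $z$. The set $P$ is compact and convex. By the minimax theorem and Lemma 2.2,
$$\min_{x\in P}\max_{z\in P}F(x,z)=\max_{z\in P}\min_{x\in P}F(x,z)\le\max_{z\in P}F(z,z)\le\tfrac58W.$$
Any $x$ that attains the minimum on the left is balanced. $\square$

## 3 Our Algorithm

The algorithm computes a balanced point, writes it as a convex combination of solutions, and chooses six of these solutions. To find the balanced point, we use the following linear system in variables $x,y,y'\in\mathbb R^E$.

$$
\begin{aligned}
&x\in P,\\
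&y_e\ge 5\left(\frac{3\ell_e(x)+u_e(x)}4-\frac12\right) &&\forall\, e\in E,\\
&y'_e\ge 5\left(\frac{\ell_e(x)+3u_e(x)}4-\frac12\right) &&\forall\, e\in E,\\
&0\le y_e\le \tfrac52,\qquad 0\le y'_e\le \tfrac52 &&\forall\, e\in E,\\
&\sum_{v\in V}w_v\,\frac{y_{N(v)}+y'_{N(v)}}2\le\frac58W &&\forall\, N\in\mathcal B.
\end{aligned}
\tag{LP}
$$

If $x$ is balanced, then we get a feasible solution by setting $y_e$ and $y'_e$ to the two values of $g$ in (2.1). So (LP) is feasible by Lemma 2.3. Conversely, any feasible solution has $(y_e+y'_e)/2\ge p_x(e)$ for all $e$, so its $x$-part is balanced.

---

**Algorithm 1.** The popular set algorithm

1. Find a feasible solution $(x,y,y')$ to (LP), and let $p=p_x$.
2. Write $x$ as a convex combination of the incidence vectors of solutions $B_1,\dots,B_r$, where $r\le|E|+1$.
3. Among all nonempty sets $\mathcal S\subseteq\{B_1,\dots,B_r\}$ with $|\mathcal S|\le6$, return one that minimizes $\sum_v w_v\,h_p(\mathcal S(v))$.

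---

**Running time.** We use the equivalence of optimization and separation [10, Chapter 6]. For a rational polytope with polynomially bounded vertex or facet complexity, a polynomial-time oracle for either problem yields one for the other. Either oracle also lets us find a point of the polytope, and express a given rational point of it as a convex combination of affinely independent vertices, in polynomial time.

Since $P$ is a 0/1 polytope with an optimization oracle, we can separate the constraint $x\in P$ and carry out line 2. The last family of constraints in (LP) is separated by one oracle call, with $c_e=w_v(y_e+y'_e)/2$ for $e\in\delta(v)$. There are only $O(|E|)$ other constraints. The encoding length of every constraint is polynomial in $|E|$ and $\log W$, so line 1 takes polynomial time. Line 3 examines $O(|E|^6)$ sets.

**Correctness of the algorithm.** We will show that $(p,5W/8)$ is a dual certificate for the set that is returned. The following lemma is the main step.

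**Lemma 3.1.** *Let $x\in P$, $p=p_x$, and $v\in V$. Draw six elements of $\delta(v)$ independently according to $x$, and let $f$ be a most preferred one. Then $\mathbb E[h_p(f)]\le-5/8$.*

Assume the lemma for the moment. Draw six solutions independently according to the convex combination in line 2, and let $\mathcal S$ be the set of solutions drawn. For each voter $v$, the six elements she receives are independent and distributed according to $x$. Hence
$$\mathbb E\Big[\sum_{v\in V} w_v\,h_p(\mathcal S(v))\Big]\le-\tfrac58W .$$
The set chosen in line 3 is at least as good as this average, so it satisfies condition 2 of Lemma 2.1. Condition 1 holds because $x$ is balanced. Thus the output is popular, and Theorem 1.2 follows.

*Proof of Lemma 3.1.* Define the continuous, nonincreasing function
$$\psi(t)=\max\{1-g(t),\,-1\}=\begin{cases}1&\text{if }t\le 1/2,\\[2pt] 7/2-5t&\text{if }1/2\le t\le 9/10,\\[2pt] -1&\text{if }t\ge 9/10,\end{cases}$$
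and let $\Psi(a,b)=\int_a^b 6t^5\,\psi(t)\,dt$.

Consider an indifference class of $v$ with interval $[\ell,u]$ and price $\pi$. The element $f$ lies in this class with probability $u^6-\ell^6$. Suppose that it does, and let $e\in\delta(v)$.

- If $e\succ_v f$, then $\ell_e(x)\ge u$, so $p(e)\ge g(u)$. Hence $\mathsf{vote}_v(e,f)-p(e)\le 1-g(u)$.
- If $e$ is tied with $f$, then $\mathsf{vote}_v(e,f)-p(e)=-\pi$.
- If $e\prec_v f$, then $\mathsf{vote}_v(e,f)-p(e)\le-1$, since prices are nonnegative.

Therefore
$$h_p(f)\le\max\{\psi(u),\,-\pi\}.\tag{3.1}$$

Call the class *wide* if $-\pi>\psi(u)$. In such a class, a challenger may gain more from a tie than from a win. Since $\psi$ is nonincreasing, a class that is not wide contributes at most
$$(u^6-\ell^6)\,\psi(u)\le\Psi(\ell,u)\tag{3.2}$$
to $\mathbb E[h_p(f)]$.

If no class is wide, then summing (3.2) and integrating by parts gives
$$\mathbb E[h_p(f)]\le\Psi(0,1)=-1+\tfrac57\big(0.9^7-0.5^7\big)<-0.66<-\tfrac58 .$$
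So assume from now on that there is a wide class.

**Claim 3.1.** *A wide class satisfies $\pi<1$, $u>7/10$, and $u-\ell>2/5$. In particular, at most one class is wide.*

*Proof.* The inequality $-\pi>\psi(u)$ says that $\pi<1$ and $g(u)>1+\pi$. Since $\pi\ge0$, we get $g(u)>1$, that is, $u>7/10$. Since $g$ is convex and 5-Lipschitz,
$$\pi\ge g\Big(\frac{\ell+u}2\Big)\ge g(u)-\frac52(u-\ell).$$
Together with $g(u)>1+\pi$, this gives $u-\ell>2/5$. If two classes were wide, then the interval of the better one would start above $7/10$ and have length more than $2/5$. This is impossible inside $[0,1]$. $\square$

Let $[\ell,u]$ and $\pi$ now refer to the unique wide class.

**Claim 3.2.** *The wide class and all classes below it together contribute at most $u^6(10-15u)/8$ to $\mathbb E[h_p(f)]$.*

*Proof.* The element $f$ lies below the wide class with probability $\ell^6$, and we always have $h_p(f)\le1$. By (3.1), the total contribution is at most
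$$\ell^6-\pi\,(u^6-\ell^6)=(1+\pi)\,\ell^6-\pi u^6.$$
In the first term we use $\pi<1$. In the second term we use
$$\pi\ge\frac12\,g\Big(\frac{\ell+3u}{4}\Big)\ge\frac{5\ell+15u-10}{8}.$$
The contribution is therefore at most
$$\ell\Big(2\ell^5-\frac58u^6\Big)+\frac{u^6(10-15u)}8 .$$
By Claim 3.1, we have $\ell<u-2/5\le 3u/5$ and $u>7/10$. Hence
$$2\ell^5\le 2\,(3/5)^5u^5<0.16\,u^5<\tfrac58u^6.$$
So the first summand is nonpositive, and the claim follows. $\square$

None of the classes above the wide class is wide. By (3.2) and Claim 3.2,
$$\mathbb E[h_p(f)]\le D(u),\qquad\text{where }\ D(t)=\frac{t^6(10-15t)}8+\Psi(t,1).$$
It remains to bound $D$ on $[7/10,1]$. Its derivative is
$$D'(t)=t^5\left(\frac{60-105t}8-6\psi(t)\right)=\begin{cases}\dfrac{135}{8}\,t^5\Big(t-\dfrac45\Big)&\text{if }7/10\le t\le 9/10,\\[8pt] \dfrac{1}{8}\,t^5\,(108-105t)&\text{if }9/10\le t\le1.\end{cases}$$
Thus $D$ decreases on $[7/10,4/5]$ and increases on $[4/5,1]$, so its maximum is attained at an endpoint.

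At the right endpoint, $D(1)=-5/8$. At the left endpoint, the first term of $D$ is negative and $\psi(7/10)=0$. Integration by parts gives
$$D(7/10)<\Psi(7/10,1)=-1+\tfrac57\big(0.9^7-0.7^7\big)<-0.71<-\tfrac58 .$$
Hence $D(u)\le-5/8$, which proves the lemma. $\square$

## 4 Popular Sets of Size Five

We now prove Theorem 1.3, from which Corollary 1.1 follows.

**From instances to strict elections.** A strict election with candidate set $C$ can be viewed as an instance with unit weights. Let $\delta(v)=\{v\}\times C$, and let the solutions be the sets $V\times\{a\}$ for $a\in C$. If $N\notin\mathcal S$, then nobody abstains, so $\phi(N,\mathcal S)+\phi(\mathcal S,N)=|V|$. The inequality in statement 2 then says that $\phi(N,\mathcal S)\le\alpha|V|$. If $N\in\mathcal S$, then $\phi(N,\mathcal S)=0$. Hence statement 2 implies statement 1.

**From strict elections to instances.** Suppose that statement 2 fails for some instance. For each nonempty $\mathcal S\subseteq\mathcal B$ with $|\mathcal S|\le k$, fix a solution $N_{\mathcal S}$ such that
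$$(1-\alpha)\,\phi(N_{\mathcal S},\mathcal S)>\alpha\,\phi(\mathcal S,N_{\mathcal S}).$$
Write
$$a_{\mathcal S}=\frac{\phi(N_{\mathcal S},\mathcal S)}W,\qquad d_{\mathcal S}=\frac{\phi(N_{\mathcal S},\mathcal S)+\phi(\mathcal S,N_{\mathcal S})}W.$$
Thus $d_{\mathcal S}$ is the fraction of the total weight that does not abstain. We have $a_{\mathcal S}>\alpha\, d_{\mathcal S}$. In particular, $a_{\mathcal S}>0$, and hence $d_{\mathcal S}\ge a_{\mathcal S}\ge1/W$.

There are finitely many sets $\mathcal S$, so there is some $\alpha'>\alpha$ with $a_{\mathcal S}\ge\alpha' d_{\mathcal S}$ for all of them. Choose a positive integer $T$ such that
$$\alpha'\big(1-(1-1/W)^T\big)>\alpha.\tag{4.1}$$

**An auxiliary election.** The candidates are the tuples $\mathbf B=(B_1,\dots,B_T)\in\mathcal B^T$. For each tuple $\mathbf v=(v_1,\dots,v_T)\in V^T$, there are $w_{v_1}\cdots w_{v_T}$ voters of type $\mathbf v$.

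To compare two candidates $\mathbf B$ and $\mathbf B'$, a voter of type $\mathbf v$ finds the first index $t$ at which $v_t$ is not indifferent between $B_t(v_t)$ and $B'_t(v_t)$. She then follows the preference of $v_t$. If there is no such index, she follows a fixed linear order on $\mathcal B^T$. This rule is a lexicographic combination of weak rankings followed by a linear order, so it is a strict ranking.

**Lemma 4.1.** *The auxiliary election has no $\alpha$-undominated set of at most $k$ candidates.*

*Proof.* Let $\mathcal K$ be a nonempty set of at most $k$ candidates. For $t=1,\dots,T$, let $\mathcal S_t=\{B_t:\mathbf B\in\mathcal K\}$ and $N_t=N_{\mathcal S_t}$. We abbreviate $a_{\mathcal S_t}$ and $d_{\mathcal S_t}$ to $a_t$ and $d_t$. Consider the candidate $\mathbf N=(N_1,\dots,N_T)$.

Choose a voter of the auxiliary election uniformly at random. The coordinates $v_1,\dots,v_T$ of her type are independent, and each equals $v$ with probability $w_v/W$. Let $A_t$ be the event that

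- $v_s$ is indifferent between $N_s(v_s)$ and $\mathcal S_s(v_s)$ for every $s<t$, and
- $N_t(v_t)\succ_{v_t}\mathcal S_t(v_t)$.

Suppose that $A_t$ occurs, and let $\mathbf B\in\mathcal K$. The voter finds $\mathbf N$ at least as good as $\mathbf B$ in every coordinate before $t$, and strictly better in coordinate $t$. So the first coordinate in which she is not indifferent favors $\mathbf N$. Hence she prefers $\mathbf N$ to every member of $\mathcal K$.

The events $A_1,\dots,A_T$ are pairwise disjoint. Therefore the fraction of voters who prefer $\mathbf N$ to every member of $\mathcal K$ is at least
$$\sum_{t=1}^T a_t\prod_{s<t}(1-d_s)\ \ge\ \alpha'\sum_{t=1}^T d_t\prod_{s<t}(1-d_s)\ =\ \alpha'\Big(1-\prod_{t=1}^T(1-d_t)\Big).$$
Since $d_t\ge1/W$ for all $t$, this exceeds $\alpha$ by (4.1). $\square$

By Lemma 4.1, statement 1 fails whenever statement 2 fails. This proves Theorem 1.3.

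## 5 Conclusions

A popular common base may fail to exist, but under weak rankings a popular set of five common bases always exists, and a popular set of six can be computed in polynomial time. The existence result holds for every family of solutions and for arbitrary voter weights. The algorithm needs only the ability to optimize a linear function over the family.

Three questions remain open.

1. Can a popular set of five solutions be found in polynomial time? Our proof of existence uses the fixed-point argument of [20], applied to a very large auxiliary election.
2. Do two common bases always suffice, as they do for arborescences [18]? Our proofs make no use of the exchange property.
3. Do four solutions suffice for every family? By Theorem 1.3, this is equivalent to the corresponding question for strict elections. In particular, a single instance with ties and weights that has no popular set of size four would show that five candidates are necessary in strict elections.

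## References

[1] D. J. Abraham, R. W. Irving, T. Kavitha, and K. Mehlhorn. Popular matchings. *SIAM Journal on Computing*, 37(4), 2007.

[2] P. Biró, R. W. Irving, and D. F. Manlove. Popular matchings in the marriage and roommates problems. In *CIAC*, 2010.

[3] M. Charikar, A. Lassota, P. Ramakrishnan, A. Vetta, and K. Wang. Six candidates suffice to win a voter majority. In *STOC*, 2025. arXiv:2411.03390.

[4] F. Connor et al. The popular dimension of matchings. Preprint, 2025.

[5] G. Csáji, T. Király, K. Takazawa, and Y. Yokoi. Popular maximum-utility matchings with matroid constraints. arXiv:2407.09798.

[6] E. Elkind, J. Lang, and A. Saffidine. Condorcet winning sets. *Social Choice and Welfare*, 44(3), 2015.

[7] Y. Faenza, T. Kavitha, V. Powers, and X. Zhang. Popular matchings and limits to tractability. In *SODA*, 2019.

[8] A. Frank. A weighted matroid intersection algorithm. *Journal of Algorithms*, 2(4), 1981.

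[9] P. Gärdenfors. Match making: assignments based on bilateral preferences. *Behavioral Science*, 20(3), 1975.

[10] M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[11] S. Gupta, P. Misra, S. Saurabh, and M. Zehavi. Popular matching in roommates setting is NP-hard. In *SODA*, 2019.

[12] Y. Iwamasa, Y. Kobayashi, R. Mahara, and K. Takazawa. A matroid generalization of weighted popular matching: characterization and algorithm. arXiv:2610.17744.

[13] Z. Jiang, K. Munagala, and K. Wang. Approximately stable committee selection. In *STOC*, 2020.

[14] M. Charikar, P. Ramakrishnan, and K. Wang. An exposition of five candidates suffice for a majority. arXiv:2606.14666.

[15] T. Kavitha, T. Király, J. Matuschke, I. Schlotter, and U. Schmidt-Kraepelin. Popular branchings and their dual certificates. In *IPCO*, 2020. arXiv:1912.01854.

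[16] T. Kavitha, T. Király, J. Matuschke, I. Schlotter, and U. Schmidt-Kraepelin. The popular assignment problem: when cardinality is more important than popularity. In *SODA*, 2022. arXiv:2110.10984.

[17] T. Kavitha, K. Makino, I. Schlotter, and Y. Yokoi. Arborescences, colorful forests, and popularity. In *SODA*, 2024. arXiv:2310.19455.

[18] T. Kavitha, J. Matuschke, and U. Schmidt-Kraepelin. Condorcet dimension and Pareto optimality for matchings and beyond. arXiv:2602.16289.

[19] T. Kavitha, J. Mestre, and M. Nasre. Popular mixed matchings. *Theoretical Computer Science*, 412(24), 2011.

[20] H. Song, T. Nguyen, and Y.-S. Lin. A few good choices. arXiv:2506.22133.
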